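# On the hardness of finding the boundary cycle of a visibility graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The visibility graph of a simple polygon joins two vertices when the segment between them stays inside the polygon. The boundary of the polygon is a Hamiltonian cycle of this graph, and most work on visibility graphs assumes that this cycle is supplied. Whether it can be recovered efficiently from the graph alone is an open problem listed by Ghosh and Goswami. We prove by a reduction from 3-SAT that recovering it is NP-hard. In fact it is NP-hard to find any Hamiltonian cycle in a visibility graph, or a cycle through any fixed fraction of its vertices. The reduction also shows that recognizing visibility graphs of pseudo-polygons is NP-complete, although that problem is polynomial when the boundary is given.

## 1 Introduction

The passage from a polygon to its visibility graph is well understood and takes polynomial time. Much less is known about going back. The first step in that direction is to put the vertices in their order around the polygon.

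**Definition 1.1 (Visibility Graph).** Two points of a simple polygon $P$ *see* each other if the segment between them lies in the closed region $P$. The *visibility graph* of $P$ has the vertices of $P$ as its vertices, with an edge between each pair that see each other. A *boundary cycle* of a graph $G$ is the cycle formed by the sides of a polygon whose visibility graph is $G$.

Every visibility graph is Hamiltonian, so deciding Hamiltonicity in this class is trivial. Finding the cycle is another matter. In their survey of unsolved problems, Ghosh and Goswami [GG13] ask how to determine a boundary cycle when only the visibility graph is given.

Earlier work answers this question for special shapes, including spirals [EC90], towers [CLS97] and pseudo-triangles [BF20]. For general polygons, the cycle is normally made part of the input, as in Ghosh's necessary conditions [Gho97]. Earlier hardness results concern other questions. These include optimization on visibility graphs [LS95], and recognition of the visibility graphs of point sets [CH17] and of polygons with holes [HM18, BOZ18].

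The role of the cycle is clearest for the *pseudo-polygons* of O'Rourke and Streinu [OS97]. Here sides and lines of sight follow an arrangement of pseudolines, with one pseudoline through each pair of vertices. Every polygon in general position is a pseudo-polygon. The visibility graphs of pseudo-polygons were characterized in [GKW15], and later an algorithm was found.

**Theorem 1.2 (Ameer, Gibson-Lopez, Krohn and Wang [AGKW22]).** *Given a graph $G$ and a Hamiltonian cycle $C$ of $G$, one can decide in polynomial time whether $G$ is the visibility graph of a pseudo-polygon with boundary $C$.*

We show that the cycle cannot be dropped from the input unless P = NP. From a 3-CNF formula $\phi$ we build a graph $G_\phi$. If $\phi$ is satisfiable, then $G_\phi$ is the visibility graph of a simple polygon. If not, then $G_\phi$ has no Hamiltonian cycle at all. Hence it is NP-hard to find a boundary cycle, or any other Hamiltonian cycle, in a graph promised to be a visibility graph. By this we mean that a polynomial-time algorithm succeeding on all visibility graphs would imply P = NP.

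The plan of the reduction comes from the proof by Anand, Escuadro, Gera, Hartke and Stolee [AEGHS10] that triangular line graphs are hard to recognize. They store a bit in a cyclic gadget with exactly two preimages, and use a closure lemma to preserve this restriction inside larger graphs. They then glue gadgets into a ring in which three false literals close a forbidden short cycle. We follow these three steps, with pieces of a polygon's boundary in place of preimages.

Two other ingredients are standard. Forced edges and alternating cycles are familiar from hardness proofs for Hamiltonicity (see [Ple79, Mül96]), and thin spikes from hardness proofs for polygons (see [LL86]). The new part is a gadget whose two boundaries have the same visibility graph, together with a way to draw all the gadgets in one simple polygon.

## 2 Tip-Induced Subgraph Closure

The graphs in our reduction are split graphs of a restricted kind.

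**Definition 2.1.** A *tipped graph* is a graph whose vertices are partitioned into a clique, called the *core*, and an independent set of *tips*. Each tip has degree two or three. A tip of degree two is an *ear*, and a tip of degree three is a *switch*.

For a set $X$ of tips, the *tip-induced subgraph* $G_X$ is the subgraph induced by $X$ and all neighbors of vertices in $X$.

**Definition 2.2 (Layout).** A *layout* of a tipped graph chooses two neighbors of each tip, called its *base*, so that the edges from the tips to their bases form vertex-disjoint paths. These paths are the *chains* of the layout. The neighbor of a switch that is not in its base is its *target*.

A chain alternates between core vertices and tips, and both its ends are in the core. Since $G_X$ keeps every neighbor of its tips, it inherits layouts from $G$.

**Lemma 2.3.** *Let $X$ be a set of tips of a tipped graph $G$.*

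1. *Every layout of $G$ restricts to a layout of $G_X$.*
2. *If a cycle $C$ of $G$ contains $X$ and has length greater than $2|X|$, then $G_X$ has a layout.*

*Proof.* The bases of the tips in $X$ lie in $G_X$, and deleting edges from disjoint paths leaves disjoint paths. This proves the first statement. For the second, take as the base of each $x\in X$ its two neighbors on $C$. This selects $2|X|$ edges of $C$. They are not all the edges of $C$, so they form disjoint paths. ∎

## 3 Spikes, Windows, and Polygons

This section turns suitable layouts into polygons. The core becomes a convex polygon, and each tip becomes a thin triangle standing on its base. A switch is aimed so that it also sees its target.

Convex polygons are strictly convex throughout, and their boundaries are read counterclockwise.

**Definition 3.1 (Spiked Polygon).** Let $uv$ be a side of a convex polygon $Q$. A *spike* with base $uv$ and tip $x$ is a triangle $uxv$ such that

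- the line $uv$ strictly separates $x$ from the interior of $Q$, and
- the rays from $x$ through $v$ and $u$ enter the interior of $Q$, and leave $Q$ at points $\alpha$ and $\beta$, respectively, which are not vertices of $Q$.

The points $u,v,\alpha,\beta$ occur in this order around $Q$. The closed boundary arc from $\alpha$ to $\beta$ is the *window* of the spike. Two spikes *face* each other if the window of each meets the base of the other.

A *spiked polygon* is the union of $Q$ with spikes on distinct sides, any two of which are disjoint apart from a common end of their bases.

A spiked polygon is a simple polygon. Its boundary comes from that of $Q$ by replacing each base with the other two sides of its spike.

**Lemma 3.2.** *In a spiked polygon, the vertices of $Q$ all see each other. A tip sees a vertex of $Q$ exactly when that vertex is in its base or its window. If two tips see each other, then their spikes face each other.*

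*Proof.* The first claim is convexity. A spike $uxv$ meets the rest of the polygon only in its base. Thus every line of sight from $x$ that leaves the spike crosses $uv$ and stays in the angle $uxv$. Conversely, $x$ sees every point of $Q$ in this angle. The angle meets the boundary of $Q$ exactly in the base and the window, which gives the second claim.

A line of sight from $x$ to another tip $y$ enters the interior of $Q$ and leaves through the window of $x$. It cannot return to $Q$, so it must leave through the base of $y$. The same holds with $x$ and $y$ exchanged. ∎

On a short base we can prescribe the window and still keep the spike small.

**Lemma 3.3.** *Let $c,\alpha_0,\beta_0$ be noncollinear points and let $\rho>0$. The following holds for all sufficiently small $\eta>0$.*

*Let $uv$ be a side of a convex polygon, and let $\alpha,\beta$ be interior points of sides incident with neither $u$ nor $v$, with $u,v,\alpha,\beta$ in counterclockwise order. Suppose that $u,v,\alpha,\beta$ are within $\eta$ of $c,c,\alpha_0,\beta_0$, respectively. Then there is a spike on $uv$ whose window runs from $\alpha$ to $\beta$ and which lies within distance $\rho$ of $c$.*

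*Proof.* As $\eta\to0$, the lines $v\alpha$ and $u\beta$ tend to the distinct lines $c\alpha_0$ and $c\beta_0$. So they meet in a point $x$ that tends to $c$.

These lines extend opposite sides of the convex quadrilateral $uv\alpha\beta$. They therefore meet either beyond $uv$ or beyond $\alpha\beta$. The second case puts $\alpha$ between $v$ and $x$, which is impossible when $v$ and $x$ are close to $c$. Hence $v$ is between $x$ and $\alpha$, and $u$ is between $x$ and $\beta$. The triangle $uxv$ is the required spike. ∎

Small spikes on different chains will not meet. Spikes on one chain are close together, so we make them diverge by controlling the order of their windows.

**Definition 3.4 (Orderly Layout).** A layout is *orderly* if its chains can be directed and listed cyclically as $R_1,\dots,R_k$, with $k\ge2$, so that the following hold.

- **(O1)** Exactly $k$ core vertices lie on no chain.
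- **(O2)** Every target belongs to the base of an ear and to the base of a switch.
- **(O3)** The targets of the switches of $R_i$ lie on distinct chains other than $R_i$. When the switches are read along $R_i$, these chains form a subsequence of $R_{i+1},R_{i+2},\dots,R_{i-1}$.
- **(O4)** There are no two switches such that the target of each is in the base of the other.

**Lemma 3.5.** *A tipped graph with an orderly layout is the visibility graph of a spiked polygon in general position. In this polygon no two spikes face each other, and the core vertices on no chain are vertices of the convex hull.*

*Proof.* Start with a regular $2k$-gon $Q_0$ with corners $c_1,z_1,\dots,c_k,z_k$. The corner $c_i$ will be replaced by the chain $R_i$. The corners $z_i$ represent the vertices in (O1).

*Step 1: Windows for the ears.* Fix $i$, and represent each switch of $R_i$ by the corner $c_j$ for which $R_j$ contains its target. For each ear of $R_i$, choose as its window a closed segment of positive length in the interior of a side of $Q_0$ not incident with $c_i$.

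Make these choices so that the segments and representing corners are disjoint and appear, counterclockwise from $c_i$, in the order of the tips along $R_i$. This is possible by (O3), since both sides at $c_j$ are available whenever $j\ne i$.

Let $D_i$ be the closed disk of radius $\rho$ about $c_i$. Take $\rho$ so small that the disks are disjoint and miss all the chosen segments. Also require that each $z_j$ lies outside the convex hull of the disks and the other corners.

*Step 2: The convex polygon.* To *cut* a corner with $h$ sides means to truncate it by a convex path of $h$ new sides, whose ends lie on the two old sides. For $h=0$ nothing changes. A cut can be made in any neighborhood of the corner while keeping the polygon strictly convex.

Suppose $R_i$ has $h_i$ ears. Cut each $c_i$ with $h_i$ sides, within distance $\varepsilon$, and call the result $Q_1$. The ears of $R_i$ divide its switches into $h_i+1$ consecutive runs, some possibly empty. These correspond in order to the $h_i+1$ corners of $Q_1$ near $c_i$. Cut each such corner, within distance $\delta\le\varepsilon$, with one side for every switch in its run. Call the result $Q$.

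The vertices of $Q$ near $c_i$ now correspond, in counterclockwise order, to the core vertices of $R_i$. The sides between them correspond to the bases. For a switch with target $w$, choose as its window the arc through $w$ between the midpoints of the two sides at $w$.

*Step 3: The spikes.* Choose $\varepsilon<\rho/4$ first. The base of an ear of $R_i$ lies within $2\varepsilon$ of $c_i$, and the ends of its window are fixed points not collinear with $c_i$. By Lemma 3.3, for small enough $\varepsilon$ and every $\delta\le\varepsilon$, the ear has a spike inside $D_i$ with the chosen window.

Now fix $Q_1$ and let $\delta\to0$. The base of a switch of $R_i$ tends to a corner $c$ of $Q_1$ within $\varepsilon$ of $c_i$. By (O2), the ends of its window tend to the midpoint and one end of a side of $Q_1$ that belongs to an ear. By (O3), that side lies in a disk other than $D_i$, so it is not incident with $c$. Strict convexity shows that its line misses $c$. For small enough $\delta$, Lemma 3.3 therefore gives each switch of $R_i$ a spike inside $D_i$ with the chosen window.

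*Step 4: Disjointness.* Spikes of different chains lie in disjoint disks. Let $x$ precede $y$ on $R_i$, with bases $uv$ and $u'v'$, and with windows from $\alpha$ to $\beta$ and from $\alpha'$ to $\beta'$. By Step 1, there is a boundary point $\gamma$ of $Q$ for which
$$u,\ v,\ u',\ v',\ \alpha,\ \beta,\ \gamma,\ \alpha',\ \beta'$$
are in counterclockwise order. Only $v$ and $u'$ can coincide. The point $\gamma$ is on no side incident with $v$, so the chord $v\gamma$ crosses the interior of $Q$.

Let $f$ be an affine function that vanishes on this chord and is positive on the open arc from $v$ to $\gamma$. Then $f(u)<0$ and $f(\alpha)>0$. Since $v$ is between $x$ and $\alpha$, we get $f(x)<0$.

Likewise $f(u')\ge0$, $f(v')>0$ and $f(\beta')<0$. Since $u'$ is between $y$ and $\beta'$, we get $f(y)>0$. So the two spikes can meet only at $v$, and only when $v=u'$. We have built a spiked polygon.

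*Step 5: Visibility.* The window of an ear contains no vertex and meets no base. The window of a switch contains just one vertex, its target, and meets only the two sides at that vertex. By (O4), no two spikes face each other. Lemma 3.2 shows that the visibility graph is the given graph.

A small perturbation of the vertices preserves convexity, the separation of the spikes, the sides on which the windows end, and the hull vertices $z_i$. We may therefore take the polygon in general position. ∎

## 4 Encoding Truth Values

Let $\phi$ be a formula in conjunctive normal form with $m\ge1$ clauses, each on three distinct variables. Satisfiability of such formulas is NP-complete [GJ79]. We assume that every variable occurs in $\phi$.

### 4.1 Two-State Gadgets

The graph does not record which neighbor of a switch is its target. We store a bit by making a ring of switches choose together.

**Definition 4.1 (Variable Gadget).** Let $L\ge6$ be a multiple of three. The *variable gadget* $V_L$ is the tipped graph with core vertices $p_t,w_t,q_t$, switches $s_t$ and ears $e_t$, for $t\in\mathbb Z_L$, where
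$$N(s_t)=\{p_t,w_t,w_{t+1}\},\qquad N(e_t)=\{w_t,q_t\}.$$

**Lemma 4.2.** *The gadget $V_L$ has exactly two layouts. Their chains $S_t$, for $t\in\mathbb Z_L$, are as follows.*

| State | Chain $S_t$ | Target of $s_t$ |
|---|---|---|
| false | $p_t,\ s_t,\ w_t,\ e_t,\ q_t$ | $w_{t+1}$, on $S_{t+1}$ |
| true | $p_t,\ s_t,\ w_{t+1},\ e_{t+1},\ q_{t+1}$ | $w_t$, on $S_{t-1}$ |

*Proof.* Both rows describe layouts. In any layout, $w_t$ is in the base of $e_t$, so it is in the base of at most one switch. Each of the $L$ switches needs at least one of the $L$ vertices $w_t$. Hence each switch uses exactly one, and its other base vertex is $p_t$.

If some $s_t$ uses $w_{t+1}$, then $s_{t+1}$ must use $w_{t+2}$. Continuing around the ring gives the true state. Otherwise every $s_t$ uses $w_t$, which is the false state. ∎

We call the paths $S_t$ *strands* and direct $S_t$ away from $p_t$. A strand *aims at* the strand that contains the target of its switch.

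### 4.2 Ports

A clause reads the state of a gadget through a pair of core vertices.

**Definition 4.3 (Port).** Let $t\in\mathbb Z_L$ be a multiple of three. The *positive port* at $t$ is $(p_t,q_t)$, and the *negative port* at $t$ is $(p_t,q_{t+1})$. The first vertex of a port is its *entrance* and the second is its *exit*. In a given state, a port is *closed* if one strand contains both vertices, and *open* otherwise.

Select one port at each multiple of three. The selected ports are pairwise disjoint. Call a strand *free* if it contains no vertex of a selected port.

**Lemma 4.4.** *A positive port is open exactly in the true state, and a negative port is open exactly in the false state. In either state, the following hold.*

1. *The strand through a closed port aims at a free strand.*
2. *At an open port, the strand starting at the entrance aims at the strand ending at the exit, and the latter aims at a free strand. Each of the first two strands contains only one port vertex.*
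3. *Distinct strands aim at distinct strands. No strand aims at itself, and no two aim at each other.*

*Proof.* The first sentence is read from the table. Put $\sigma=1$ in the false state and $\sigma=-1$ in the true state. Then $S_t$ aims at $S_{t+\sigma}$, which gives (3).

The entrance of the port at $t$ lies on $S_t$. Its exit lies on $S_t$ if the port is closed, and on $S_{t+\sigma}$ if it is open. As $t$ runs over the multiples of three, the triples $\{S_t,S_{t+\sigma},S_{t+2\sigma}\}$ partition the strands. So no other port meets the triple of $t$, and (1) and (2) follow. ∎

## 5 Enforcing the Clauses

We join ports in a ring, so that a layout must leave one of them open. Each literal appears twice on the ring. A true literal then breaks the ring in two places, which will keep every switch from aiming at its own chain.

For a variable that occurs in $d$ clauses, take a copy of $V_{6d}$. It has $2d$ positions for ports. Give each occurrence two of them, and select positive or negative ports according to the sign of the occurrence.

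**Definition 5.1 (Clause Gadget).** For a clause $\ell_1\vee\ell_2\vee\ell_3$, list its six ports cyclically in the order $\ell_1,\ell_2,\ell_3,\ell_1,\ell_2,\ell_3$. The *clause gadget* identifies the exit of each port with the entrance of the next.

The graph $G_\phi$ is built as follows.

1. Take the variable gadgets and make the identifications for every clause.
2. Add $12m$ *spare* core vertices, adjacent to no tip.
3. Join every pair of core vertices.

The lengths $L$ sum to $18m$, and there are $6m$ identifications. Thus $G_\phi$ has $36m$ tips, $48m$ core vertices in gadgets, and $12m$ spare vertices. The identifications pair up vertices of different gadgets, so each variable gadget is a tip-induced subgraph of $G_\phi$.

**Lemma 5.2.** *Suppose $(G_\phi)_X$ has a layout. Then some truth assignment satisfies every clause whose three variable gadgets have all their tips in $X$.*

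*Proof.* By Lemmas 2.3 and 4.2, each gadget with all its tips in $X$ is in the true or the false state. Give its variable that value, and set the other variables arbitrarily. If a clause as in the statement were false, all six of its ports would be closed, by Lemma 4.4. The six strands through them would form a cycle, which a layout cannot contain. ∎

**Lemma 5.3.** *If $\phi$ is satisfiable, then $G_\phi$ has an orderly layout.*

*Proof.* Put each gadget in the state given by a satisfying assignment. Every clause then has at least two open ports.

Let $A$ be an open port of a clause, and let $B\ne A$ be the next open port around its ring. The following strands join end to end into a directed path:

- the strand ending at the exit of $A$;
- the strands through the closed ports between $A$ and $B$;
- the strand starting at the entrance of $B$.

By Lemma 4.4(2), neither end of this path is a port vertex, so the path extends no further. Call it a *long chain*. Every strand either lies on exactly one long chain or is free, and a free strand is a chain by itself. So we have a layout.

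The chains cover $48m$ core vertices and $36m$ tips, and each has one more core vertex than it has tips. There are therefore $12m$ chains, and (O1) holds. Every target is a vertex $w_t$, which is in the base of one ear and one switch. This gives (O2), and together with Lemma 4.4(3) it gives (O4).

It remains to order the chains. By Lemma 4.4, the last strand of a long chain aims at the first strand of the next long chain of the same clause. That is a different chain, because the clause has at least two open ports. Every other strand of a long chain aims at a free strand, and no free strand is aimed at twice.

List the long chains in any order. Directly after each one, insert the free strands at which it aims, in the order of the corresponding switches. Put the remaining free strands at the end. For a long chain, all targets but the last lie in order on the chains directly after it. The last lies on another long chain, which comes later in the cyclic order. So (O3) holds for long chains. It also holds for a free strand, which has a single switch and does not aim at itself. ∎

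We can now prove the main theorem.

**Theorem 5.4.** *The graph $G_\phi$ is a split graph on $96m$ vertices, computable in polynomial time, and the following are equivalent.*

1. *$\phi$ is satisfiable.*
2. *$G_\phi$ is the visibility graph of a simple polygon.*
3. *$G_\phi$ is Hamiltonian.*

*Consequently, given the visibility graph of a simple polygon, it is NP-hard to find a boundary cycle, and NP-hard to find any Hamiltonian cycle.*

*Proof.* Lemmas 5.3 and 3.5 show that (1) implies (2). The boundary of the polygon shows that (2) implies (3). A Hamiltonian cycle contains all $36m$ tips and has length $96m>72m$. It gives a layout by Lemma 2.3, and then a satisfying assignment by Lemma 5.2. So (3) implies (1).

Suppose an algorithm finds a Hamiltonian cycle in every visibility graph within a polynomial time bound. Run it on $G_\phi$ for that long, and accept if it outputs a Hamiltonian cycle of $G_\phi$. By the equivalence, we accept exactly when $\phi$ is satisfiable. An algorithm that finds boundary cycles is a special case. ∎

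The polygon in (2) is in general position. The theorem therefore does not depend on whether a line of sight may graze the boundary.

A Hamiltonian cycle in any $n$-vertex Hamiltonian graph can be found in time $2^n n^{O(1)}$ [HK62]. Since $G_\phi$ has linearly many vertices, visibility graphs are unlikely to allow subexponential time.

**Corollary 5.5.** *Under the Exponential Time Hypothesis, no algorithm finds a Hamiltonian cycle in every $n$-vertex visibility graph in time $2^{o(n)}$.*

*Proof.* The hypothesis implies that 3-SAT with $m$ clauses cannot be solved in time $2^{o(m)}$ [IPZ01]. Padding clauses to three distinct variables multiplies $m$ by at most four. Now use the proof of Theorem 5.4 with $n=96m$. ∎

**Corollary 5.6.** *Let $\mathcal G$ be a class of Hamiltonian graphs that contains the visibility graph of every simple polygon in general position. Then recognizing $\mathcal G$ is NP-hard, even among split graphs. In particular, recognizing visibility graphs of pseudo-polygons is NP-complete.*

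*Proof.* By Theorem 5.4, $G_\phi\in\mathcal G$ exactly when $\phi$ is satisfiable. The visibility graphs of pseudo-polygons form such a class. For them, the boundary is a certificate that Theorem 1.2 checks in polynomial time. ∎

Substituting the construction into itself gives a much larger gap. The proof is in Appendix A.

**Theorem 5.7.** *For every fixed $\varepsilon\in(0,1]$, it is NP-hard to distinguish $n$-vertex visibility graphs from $n$-vertex graphs with no cycle of length at least $\varepsilon n$. Hence finding such a cycle in a visibility graph is NP-hard.*

## 6 Conclusion

Supplying the boundary cycle along with a visibility graph gives information that cannot be computed efficiently, unless P = NP. For pseudo-polygons it accounts for the whole difference between a polynomial problem and an NP-complete one. Our reduction says nothing about recognizing the visibility graphs of straight-line polygons once the cycle is known.

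The construction needs spikes that point in many directions, so it does not directly apply to terrains or to star-shaped polygons. We leave the recovery of the boundary order open for those classes. Ghosh and Goswami [GG13] also ask for a Hamiltonian cycle in the endpoint visibility graph of disjoint segments, given only the graph. Our gadgets do not settle that question.

## References

[AEGHS10] P. Anand, H. Escuadro, R. Gera, S. G. Hartke, and D. Stolee. On the hardness of recognizing triangular line graphs. arXiv:1007.1178, 2010.

[AGKW22] S. Ameer, M. Gibson-Lopez, E. Krohn, and Q. Wang. On the visibility graphs of pseudo-polygons: recognition and reconstruction. In *Proc. SWAT*, 2022.

[BF20] H. Boomari and S. Farokhi. Computing boundary cycle of a pseudo-triangle polygon from its visibility graph. arXiv:2002.06712, 2020.

[BOZ18] H. Boomari, M. Ostovari, and A. Zarei. Recognizing visibility graphs of polygons with holes and internal-external visibility graphs of polygons. arXiv:1804.05105, 2018.

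[BST99] C. Bazgan, M. Santha, and Zs. Tuza. On the approximation of finding a(nother) Hamiltonian cycle in cubic Hamiltonian graphs. *J. Algorithms* 31, 1999.

[CH17] J. Cardinal and U. Hoffmann. Recognition and complexity of point visibility graphs. *Discrete Comput. Geom.* 57, 2017.

[CLS97] P. Colley, A. Lubiw, and J. Spinrad. Visibility graphs of towers. *Comput. Geom.* 7, 1997.

[EC90] H. Everett and D. G. Corneil. Recognizing visibility graphs of spiral polygons. *J. Algorithms* 11, 1990.

[Fei98] U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM* 45, 1998.

[GG13] S. K. Ghosh and P. P. Goswami. Unsolved problems in visibility graphs of points, segments, and polygons. *ACM Comput. Surv.* 46, 2013. arXiv:1012.5187.

[Gho97] S. K. Ghosh. On recognizing and characterizing visibility graphs of simple polygons. *Discrete Comput. Geom.* 17, 1997.

[GJ79] M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

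[GKW15] M. Gibson, E. Krohn, and Q. Wang. A characterization of visibility graphs for pseudo-polygons. In *Proc. ESA*, 2015.

[HK62] M. Held and R. M. Karp. A dynamic programming approach to sequencing problems. *J. SIAM* 10, 1962.

[HM18] U. Hoffmann and K. Merckx. A universality theorem for allowable sequences with applications. arXiv:1801.05992, 2018.

[IPZ01] R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.

[KMR97] D. Karger, R. Motwani, and G. D. S. Ramkumar. On approximating the longest path in a graph. *Algorithmica* 18, 1997.

[LL86] D. T. Lee and A. K. Lin. Computational complexity of art gallery problems. *IEEE Trans. Inform. Theory* 32, 1986.

[LS95] Y.-L. Lin and S. S. Skiena. Complexity aspects of visibility graphs. *Internat. J. Comput. Geom. Appl.* 5, 1995.

[Mül96] H. Müller. Hamiltonian circuits in chordal bipartite graphs. *Discrete Math.* 156, 1996.

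[OS97] J. O'Rourke and I. Streinu. Vertex-edge pseudo-visibility graphs: characterization and recognition. In *Proc. SoCG*, 1997.

[Ple79] J. Plesník. The NP-completeness of the Hamiltonian cycle problem in planar digraphs with degree bound two. *Inform. Process. Lett.* 8, 1979.

## A Substitution and Long Cycles

We prove Theorem 5.7 by the self-substitution method used for long paths in [KMR97, BST99]. The additional task is to carry out the substitution with polygons. We start from the following form of the PCP theorem.

**Theorem A.1 (Feige [Fei98]).** *There is a constant $\mu\in(0,1)$ with the following property. For formulas with three distinct variables per clause and five occurrences per variable, it is NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least a $\mu$ fraction of the clauses.*

Let $\phi$ be such a formula. We may assume $m\ge10/\mu$. Fix a spare vertex $z$ of $G_\phi$, and add one more spare vertex $z'$ to the core to form $G^*$.

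**Definition A.2.** We define graphs $H_h$ with a distinguished edge $zz'$. The graph $H_0$ is a triangle. To form $H_{h+1}$, replace each tip $x$ of $G^*$ by a *cluster* consisting of

- a triangle $x_1x_2x_3$, each vertex of which is joined to every neighbor of $x$, and
- a copy of $H_h$ whose distinguished edge is identified with $x_1x_2$.

The distinguished edge of $H_{h+1}$ is the edge $zz'$ of $G^*$.

Call a side of a polygon *exposed* if all other vertices lie strictly on one side of its line.

**Lemma A.3.** *If $\phi$ is satisfiable, then each $H_h$ is the visibility graph of a simple polygon in which $zz'$ is an exposed side.*

*Proof.* We first describe how to replace a spike $uxv$ by a polygon $F$ with an exposed side. Choose affine coordinates with $u=(-1,0)$, $v=(1,0)$ and $x=(0,1)$. Place an affine copy of $F$ in the upper half-plane, with its exposed side on $uv$, and apply
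$$(a,b)\longmapsto\left(\frac{a}{1+\lambda b},\ \frac{\lambda b}{1+\lambda b}\right),\qquad\lambda>0.$$
This projective map fixes $uv$ pointwise and preserves segments in the upper half-plane. It therefore preserves visibility within $F$. As $\lambda\to\infty$, every vertex of $F$ other than $u$ and $v$ tends to $x$.

Do this at every spike of a spiked polygon in which no two spikes face each other. For large $\lambda$, the attached polygons meet only at common ends of their bases, so the result is simple.

A new vertex $\tilde x$ of $F$ looks out of $F$ only through $uv$. The window of the triangle $u\tilde xv$ ends on the same sides of $Q$ as that of $uxv$. By the argument of Lemma 3.2, the only vertices outside $F$ that $\tilde x$ can see are those in the window of $x$. It sees them if it sees all of $uv$, and it does not if it sees no point of $uv$.

Now use induction on $h$, the case $h=0$ being clear. Take a convex quadrilateral $u,v,x_3,c$ and cut $c$ with one short side $x_2x_1$. By Lemma 3.3, this side carries a small spike whose window lies in the interior of the side $vx_3$. Replace that spike by the polygon for $H_h$, and call the result $F$. Its side $uv$ is exposed. The vertices $x_1,x_2,x_3$ see each other and all of $uv$. The other vertices of $H_h$ see neither $x_3$ nor any point of $uv$.

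Next take the spiked polygon for $G_\phi$ from Lemmas 5.3 and 3.5. The vertex $z$ is a vertex of the convex hull and lies in no window or base. Cut it off by a line close to it, parallel to a line that supports the hull only at $z$. This gives a spiked polygon for $G^*$ with exposed side $zz'$. Replace each of its spikes by a copy of $F$. The visibility graph is then $H_{h+1}$, and $zz'$ remains exposed. ∎

**Lemma A.4.** *Suppose every assignment falsifies at least $\mu m$ clauses of $\phi$, and put $\theta=1-\mu/360$. Then every cycle of $H_h$ has at most $23\,\theta^h|V(H_h)|$ vertices.*

*Proof.* Let $T=36m$ be the number of tips of $G^*$. Consider a cycle of $G^*$ that contains a tip and misses $k$ tips. Let $X$ consist of all but one of its tips. The cycle has length greater than $2|X|$, so $(G_\phi)_X=G^*_X$ has a layout by Lemma 2.3.

At most $k+1$ gadgets have a tip outside $X$, and their variables occur in at most $5(k+1)$ clauses. Lemma 5.2 gives $5(k+1)\ge\mu m$, so $k\ge\mu m/10$. Hence every cycle of $G^*$ contains at most $\theta T$ tips.

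We claim that a cycle $C$ of $H_{h+1}$ meets at most $\theta T$ clusters. If it has at most two core vertices of $G^*$, it meets at most two clusters. Otherwise, consecutive core vertices on $C$ are joined by an edge or by a path through a single cluster. For each cluster met, replace one such path by the two-edge path through its tip, and any others by core edges. The result is a cycle of $G^*$, and the claim follows.

Let $a_h$ be the largest number of vertices other than $z,z'$ on a cycle of $H_h$. A copy of $H_h$ is attached to the rest of $H_{h+1}$ only at $x_1$ and $x_2$. If $C$ uses other vertices of the copy, then it either lies in the copy or crosses it in one path from $x_1$ to $x_2$. The edge $x_1x_2$ closes such a path into a cycle of the copy. So $C$ has at most $a_h+3$ vertices in each cluster, and
$$a_{h+1}\le60m+\theta T(a_h+3)\le\theta Ta_h+5T.$$
Since $a_0=1$, $\theta\ge1/2$ and $\theta T\ge2$, it follows that
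$$\frac{a_h}{(\theta T)^h}\le1+\frac5\theta\sum_{j\ge0}(\theta T)^{-j}\le21.$$
Every cycle of $H_h$ thus has at most $a_h+2\le23(\theta T)^h$ vertices. Finally, $|V(H_h)|\ge T^h$. ∎

*Proof of Theorem 5.7.* Fix $h$ with $23\,\theta^h<\varepsilon$. The graph $H_h$ can be built in polynomial time. By Lemmas A.3 and A.4, it is a visibility graph in the first case of Theorem A.1, and it has no cycle of length at least $\varepsilon|V(H_h)|$ in the second. The statement about finding a cycle follows as in the proof of Theorem 5.4. ∎
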